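\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection}{.5em}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Directed Polymers in a Spatially Correlated Environment and the Stochastic Heat Equation with Fractional Noise: a Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rang showed that the rescaled partition function of a $1+1$ dimensional directed polymer, in an environment that is a long-memory moving average in space, converges as a process to the solution of a stochastic heat equation driven by fractional noise. We give a short proof of this theorem, with convergence uniform over the whole spatial line, and we correct the constant in front of the noise. The proof rests on one martingale inequality for the Boltzmann weights. It yields the central limit theorem for the noise, the tightness of the partition function, and the passage to the limit in the discrete heat equation. The partition function is never expanded, linearized, or compared with a Gaussian model.\newline
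{\bf Key words}: directed polymer, stochastic heat equation, fractional noise, long memory, Burkholder's inequality\newline
{\bf 2020 Mathematics Subject Classification}: 60F17, 60H15, 82D60.
\end{abstract}

\section{Introduction}

A directed polymer is a random walk reweighted by the random potential it meets along its way. This note is about its scaling limit when the potential has long memory in space. Let $S$ be the simple symmetric random walk on $\ZZ$, with $S_0=0$ and law $\PP$, and let $\omega$ be a random field independent of $S$. We write $\EE_\PP$ for the average over the walk and $\EE$ for the average over the environment. The point-to-point partition function at inverse temperature $\beta>0$ is
$$
Z^\omega(k,x;\beta)=\EE_\PP\Big[\e^{\beta\sum_{i=1}^k\omega(i,S_i)}\one_{\{S_k=x\}}\Big].
$$

For i.i.d.\ environments, Alberts, Khanin and Quastel \cite{AKQ} proved that at inverse temperature of order $n^{-1/4}$ the diffusively rescaled partition function converges to the solution of the stochastic heat equation with white noise. Caravenna, Sun and Zygouras \cite{CSZ} extended their chaos expansion method to many other systems. Rang \cite{R} considered the correlated environment
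\begin{equation}\label{env}
\omega(i,x)=\sum_{j\in\ZZ}\psi_{j-x}\,\xi_{i,j},\qquad \psi_j\sim\delta|j|^{-\alpha}\quad(|j|\to\infty),
\end{equation}
where $\delta>0$ and $\frac12<\alpha<1$. As in \cite{R}, the $\xi_{i,j}$ are i.i.d.\ with mean $0$ and variance $1$, and $\ell(a)=\log\EE\e^{a\xi_{i,j}}$ is finite for small $|a|$. Put
$$
H=\tfrac32-\alpha,\quad \beta_n=\beta n^{-H/2},\quad \Lambda(a)=\log\EE\e^{a\omega(1,0)},\quad K(x)=H(2H-1)|x|^{2H-2}.
$$
The covariance of $\omega$ at spatial distance $k$ is asymptotic to $\kappa^2K(k)$, where $\kappa>0$ is the multiple of $\delta$ given in \eqref{gamma}. The main result of \cite{R}, Theorem 4.10 there, is the convergence of processes
\begin{equation}\label{main}
\frac{\sqrt n}{2}\,\e^{-nt\Lambda(\beta_n)}Z^\omega(nt,\sqrt nx;\beta_n)\Longrightarrow u(t,x).
\end{equation}
Here $u$ starts from the Dirac mass at the origin and solves
\begin{equation}\label{SHE}
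\partial_tu=\tfrac12\Delta u+\sigma u\dot W,\qquad \sigma=\kappa\beta,
\end{equation}
and the Gaussian noise $\dot W$ is white in time with spatial covariance $K$. The coefficient is printed as $\sqrt2\beta$ in \cite{R}. Remark \ref{constant} explains why it must be $\kappa\beta$.

The proof in \cite{R} first replaces $\e^x$ by $1+x$ and expands the resulting partition function in $U$-statistics. Their limits are found by inductions that follow the product formula for multiple integrals. The exponential is then restored by a theorem of Ho and Hsing \cite{HH}, and tightness is studied, for the linearized model, through the spectral measure of $\omega$. Chen and Gao \cite{CG} treat long-range walks, and Cao and Rang \cite{CR} treat heavy tails. Their route, outlined in \cite[Section 1.2]{CR}, passes to a Gaussian environment by a Lindeberg principle and hypercontractivity, and then to Gaussian $U$-statistics.

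We need none of these steps. We work directly with the centered weights and the normalized partition function,
$$
\eta(i,y)=\e^{\beta_n\omega(i,y)-\Lambda(\beta_n)}-1,\qquad Z(k,x)=\e^{-k\Lambda(\beta_n)}Z^\omega(k,x;\beta_n).
$$
Let $p(k,x)=\PP(S_k=x)$ and $\bar Z(i,y)=\frac12[Z(i-1,y-1)+Z(i-1,y+1)]$. Conditioning on the last step gives $Z=\bar Z+\bar Z\eta$, and iterating this gives
\begin{equation}\label{duhamel}
Z(k,x)=p(k,x)+\sum_{i=1}^k\sum_yp(k-i,x-y)\,\bar Z(i,y)\,\eta(i,y).
\end{equation}
Although the weights are strongly dependent, each $1+\eta(i,y)$ is a product of independent factors of mean one. Telescoping this product gives an $L^q$ inequality for sums like the one in \eqref{duhamel}, Lemma \ref{key}. On its right side the kernel enters only through its maximum and its first power. The Chapman--Kolmogorov identity therefore carries out the spatial sums, and the Dirac initial condition causes no extra work. Tightness follows, and the same inequality lets us replace the sum in \eqref{duhamel} by a finite Riemann sum and pass to the limit. The outside results we use are Burkholder's inequality, Lyapunov's central limit theorem, the local limit theorem for $S$, Kolmogorov's criterion and the It\^o isometry.

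Several ingredients have a history. Proving tightness and then identifying the limit by its equation is the strategy of Bertini and Giacomin \cite{BG}, and Riemann sums are the classical way to take limits of stochastic integrals \cite{KP}. The use of \eqref{duhamel} with Burkholder's inequality for tightness is standard; see \cite{AKQ,R} and the discussion in \cite{P2}. The closest earlier argument is that of Joseph \cite{J}, who treats polymers in an i.i.d.\ environment through the discrete equation, by coarse graining and coupling. For approximations of colored-noise equations by interacting diffusions see \cite{FJL}. Decomposing a function of a moving average into martingale differences is the device of \cite{HH,Wu}. Exponentially weighted norms are used as in \cite{FK}, and moment bounds of the shape \eqref{class} appear for white noise in \cite{P1}. Our contribution is the form of Lemma \ref{key} and the observation that it suffices for all of \eqref{main}.

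Section 2 contains the inequality and the central limit theorem, and Section 3 the facts needed about \eqref{SHE}. In Section 4 we state and prove the main theorem, using two estimates that are established in Section 5.

\section{Notation, a moment inequality and a central limit theorem}

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Constants $C$ may depend on $\beta$, $\psi$, the law of $\xi$ and $q$, but never on $n$. Once $q$ is fixed, $n$ is assumed large enough.

Let $\LL=\{(m,x)\in\ZZ^2:m\ge0,\ m+x\text{ even}\}$, and set $p(m,\cdot)=0$ for $m<0$. For $(m,x),(m+l,x')\in\LL$ with $l\ge0$,
\begin{equation}\label{walk}
\begin{gathered}
p(m,x)\le\min\big\{(m+1)^{-1/2},\,(|x|+1)^{-1}\big\},\\
|p(m+l,x')-p(m,x)|\le\frac{|x-x'|+\sqrt l}{m+1}.
\end{gathered}
\end{equation}
The first line follows from $\binom{2k}k4^{-k}\le(2k+1)^{-1/2}$ and unimodality. For the second, the formula $p(m,x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\e^{\mathrm ix\theta}\cos^m\theta\,\D\theta$ gives
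$$
|p(m,x+2)-p(m,x)|\le\frac4\pi\int_0^{\pi/2}\sin\theta\cos^m\theta\,\D\theta\le\frac2{m+1}.
$$
Now use $p(m+l,x')=\EE_\PP\, p(m,x'-S_l)$ and $\EE_\PP|S_l|\le\sqrt l$.

We call $(i/n,y/\sqrt n)$, with $(i,y)\in\LL$ and $i\le n$, a \emph{lattice point}. Its \emph{cell} is $(\frac{i-1}n,\frac in]\times(\frac{y-1}{\sqrt n},\frac{y+1}{\sqrt n}]$. Let $P(t,x)=(2\pi t)^{-1/2}\e^{-x^2/2t}$. The local limit theorem says that $\frac{\sqrt n}2p(nt,\sqrt nx)-P(t,x)\to0$ uniformly over lattice points with $t\ge\epsilon$, for each $\epsilon>0$.

Let $\gamma(k)=\sum_j\psi_j\psi_{j+k}$ be the spatial covariance of $\omega$, and let $\bar\gamma(k)=\sum_j|\psi_j\psi_{j+k}|$. For $k\ge1$ we have $\gamma(k)=k\int\psi_{\lfloor kv\rfloor}\psi_{\lfloor k(1+v)\rfloor}\D v$, and $|\psi_{\lfloor w\rfloor}|\le C|w|^{-\alpha}$. Dominated convergence, applied to $\psi$ and to $|\psi|$, gives
\begin{equation}\label{gamma}
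\begin{gathered}
\gamma(k)\sim\kappa^2K(k),\qquad \bar\gamma(k)\le C(1+|k|)^{2H-2},\\
\text{where}\quad\kappa^2=\frac{\delta^2}{H(2H-1)}\int_\RR|v|^{-\alpha}|1+v|^{-\alpha}\D v .
\end{gathered}
\end{equation}
This is all that we use about $\psi$.

We call $(\xi_{i,j})_{j\in\ZZ}$ \emph{row} $i$. A random array $F(i,y)$ is \emph{predictable} if $F(i,y)$ depends only on the rows before $i$. An example is $\bar Z$.

\begin{lemma}\label{key}
Let $q\ge2$ and let $F(i,y)\in L^q$ be predictable. Let $g$ be deterministic and finitely supported, with $\sum_y|g(i,y)|\le2$ for every $i$, and put $g_i^*=\max_y|g(i,y)|$. Then
$$
\Big\|\sum_{i\ge1}\sum_yg(i,y)F(i,y)\eta(i,y)\Big\|_q^2\le Cn^{-H}\sum_{i\ge1}(g_i^*)^{2-2H}\sum_y|g(i,y)|\,\|F(i,y)\|_q^2 .
$$
\end{lemma}

\begin{proof}
For martingale differences $d_j$, the inequalities of Burkholder \cite{B} and Minkowski give
\begin{equation}\label{burk}
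\Big\|\sum_j d_j\Big\|_q^2\le C\Big\|\sum_j d_j^2\Big\|_{q/2}\le C\sum_j\|d_j\|_q^2 .
\end{equation}
Order $\ZZ$ as $0\prec1\prec-1\prec2\prec\cdots$. For fixed $(i,y)$ put $a_j=\beta_n\psi_{j-y}$ and $e_j=\exp\{a_j\xi_{i,j}-\ell(a_j)\}$. The $e_j$ are independent with mean one. Since $\ell(a)=O(a^2)$ and $|\e^w-1|\le|w|\e^{|w|}$, we have $\|e_j\|_q\le\e^{Ca_j^2}$ and $\|e_j-1\|_q\le C|a_j|$. As $\sum_j a_j^2\le C$, the partial products of the $e_j$ form a martingale bounded in $L^q$. Its limit $\exp\{\beta_n\omega(i,y)-\sum_j\ell(a_j)\}$ has mean one, so it equals $1+\eta(i,y)$. Hence, in $L^q$,
$$
\eta(i,y)=\sum_jd_j(i,y),\qquad d_j(i,y)=(e_j-1)\prod_{j'\prec j}e_{j'},
$$
and $\|d_j(i,y)\|_q\le C\beta_n|\psi_{j-y}|$.

For every $y$, the $F(i,y)d_j(i,y)$ are martingale differences in $j$ for the same filtration, the one that starts from the earlier rows and reveals row $i$ in the order $\prec$. Apply \eqref{burk} first in $i$ and then in $j$. Since $F(i,y)$ is independent of row $i$, the left side of the lemma is at most
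\begin{align*}
&C\beta_n^2\sum_i\sum_j\Big(\sum_y|g(i,y)|\,\|F(i,y)\|_q\,|\psi_{j-y}|\Big)^2\\
&\qquad\le C\beta_n^2\sum_i\sum_y|g(i,y)|\,\|F(i,y)\|_q^2\sum_{y'}|g(i,y')|\,\bar\gamma(y-y'),
\end{align*}
by the Cauchy--Schwarz inequality. If $g_i^*>0$, split the last sum at $|y-y'|=R$, where $R=2/g_i^*\ge1$. By \eqref{gamma} it is at most $C(g_i^*R^{2H-1}+R^{2H-2})\le C(g_i^*)^{2-2H}$.
\end{proof}

Let $W_n$ be the signed measure with mass $\frac2{\sigma\sqrt n}\eta(i,y)$ at each lattice point $(i/n,y/\sqrt n)$, $i\ge1$. A \emph{rectangle} is a bounded set $(s,s']\times(v,v']\subset(0,1]\times\RR$. Given a rectangle $D$, take for $g$ a small multiple of $n^{-1/2}\one_D(i/n,y/\sqrt n)$. For $F$ predictable and indexed by lattice points, Lemma \ref{key} becomes
\begin{equation}\label{box}
\Big\|\int_DF\,\D W_n\Big\|_q^2\le\frac{C_D}n\sum_{i=1}^n\max_y\big\|(F\one_D)(i/n,y/\sqrt n)\big\|_q^2 .
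\end{equation}
Write
$$
\langle f,g\rangle_H=\int_0^1\!\!\iint f(s,v)K(v-v')g(s,v')\,\D v\,\D v'\,\D s,\qquad \|f\|_H^2=\langle f,f\rangle_H .
$$
The \emph{fractional noise} is the centered Gaussian family $W(A)$, indexed by rectangles, with covariance $\langle\one_A,\one_B\rangle_H$.

\begin{prop}\label{clt}
The finite dimensional distributions of $(W_n(A))_A$ converge to those of $(W(A))_A$.
\end{prop}

\begin{proof}
Let $\phi$ be a linear combination of indicators of rectangles. Then $\int\phi\,\D W_n=\sum_{i=1}^nX_i$, where $X_i$ is the contribution of row $i$. The $X_i$ are independent and centered. By \eqref{box}, $\|X_i\|_4^2\le C_\phi/n$, so $\sum_i\EE X_i^4\to0$. By Lyapunov's theorem and the Cram\'er--Wold device, it remains to show that $\sum_i\EE X_i^2\to\|\phi\|_H^2$.

Since $\ell''(a)=1+O(|a|)$, we have $\ell(a+a')-\ell(a)-\ell(a')=aa'(1+O(|a|+|a'|))$. With $a_j=\beta_n\psi_{j-y}$ and $a_j'=\beta_n\psi_{j-y'}$, it follows that
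\begin{align*}
\Gamma_n(y-y'):=n\,\EE[\eta(i,y)\eta(i,y')]&=n\Big(\e^{\sum_j[\ell(a_j+a_j')-\ell(a_j)-\ell(a_j')]}-1\Big)\\
&=\beta^2n^{1-H}\big[\gamma(y-y')+O(\beta_n)\bar\gamma(y-y')\big].
\end{align*}
Suppose $v\ne v'$, $|y-\sqrt nv|\le1$ and $|y'-\sqrt nv'|\le1$. By \eqref{gamma},
\begin{equation}\label{dom}
n^{1-H}\gamma(y-y')\to\kappa^2K(v-v'),\qquad n^{1-H}\bar\gamma(y-y')\le CK(v-v').
\end{equation}
Summing over $(i,y),(i,y')\in\LL$, we have
$$
\sum_i\EE X_i^2=\frac1{\sigma^2}\sum_{i,y,y'}\frac1n\Big(\frac2{\sqrt n}\Big)^2\phi\Big(\frac in,\frac y{\sqrt n}\Big)\phi\Big(\frac in,\frac{y'}{\sqrt n}\Big)\Gamma_n(y-y').
$$
Cells have sides $1/n$ and $2/\sqrt n$, so this is the integral of a step function of $(s,v,v')$. As $K$ is locally integrable, \eqref{dom} and dominated convergence give the limit $\|\phi\|_H^2$.
\end{proof}

\begin{remark}\label{constant}
The parity constraint keeps half of the sites $y$, but only a quarter of the pairs $(y,y')$. In an i.i.d.\ environment only the diagonal $y=y'$ contributes to the variance, and this produces the factor $\sqrt2$ of \cite{AKQ}. Here the diagonal is negligible and no such factor appears. The variance computation in \cite[Lemma 4.3]{R} counts half of the pairs. Thus the coefficient $\sqrt2\beta$ is right if $\delta$ is normalized by $\gamma\sim2K$, whereas the normalization $\gamma\sim K$ of \cite[Remark 2.1]{R} gives $\beta$. We allow every $\delta>0$, so both cases are covered.
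\end{remark}

\section{Stochastic integration and the stochastic heat equation}

We say that $W$ is a fractional noise \emph{for a filtration} $(\mathcal F_s)$ if $W(A)$ is $\mathcal F_s$-measurable for $A\subset(0,s]\times\RR$, and the family $\{W(A):A\subset(s,1]\times\RR\}$ is independent of $\mathcal F_s$. The It\^o integral $\int F\,\D W$ of Walsh \cite{W} and Dalang \cite{Da} is then defined for predictable fields $F$ with $\EE\||F|\|_H^2<\infty$. It is linear and satisfies $\EE(\int F\,\D W)^2=\EE\|F\|_H^2$. Moreover $\int Y\one_A\,\D W=YW(A)$ for $Y\in L^2(\mathcal F_s)$ and $A\subset(s,1]\times\RR$.

For deterministic $g\ge0$, the isometry and $2|ab|\le a^2+b^2$ give the counterpart of Lemma \ref{key}:
\begin{equation}\label{ckey}
\Big\|\int gF\,\D W\Big\|_2^2\le\int_0^1\sup_v\big(K*g(s,\cdot)\big)(v)\int g(s,y)\,\|F(s,y)\|_2^2\,\D y\,\D s .
\end{equation}
By scaling, $\sup_v(K*P(r,\cdot))(v)=Cr^{H-1}$. Put
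$$
\cT F(t,x)=\sigma\int_0^t\!\!\int_\RR P(t-s,x-y)F(s,y)\,W(\D s\,\D y),
$$
taking a predictable version as usual. A \emph{solution} of \eqref{SHE} is a predictable field $u$ such that, for all $(t,x)\in(0,1]\times\RR$, we have $u(t,x)=P(t,x)+\cT u(t,x)$ almost surely and
\begin{equation}\label{class}
\|u(t,x)\|_2^2\le Ct^{-1/2}P(t,x).
\end{equation}

\begin{prop}\label{unique}
Up to modification, the only solution is $u=\sum_{m\ge0}\cT^mP$. Its finite dimensional distributions do not depend on the probability space or on the filtration.
\end{prop}

\begin{proof}
For $L>0$ let $N(F)^2=\sup_{t,x}\e^{-Lt}\sqrt t\,\|F(t,x)\|_2^2/P(t,x)$. Then $N(P)\le1$, and \eqref{class} says that $N(u)<\infty$. By \eqref{ckey}, the Chapman--Kolmogorov identity and $\e^{-r}\le r^{-1/2}$,
\begin{align*}
N(\cT F)^2&\le CN(F)^2\sup_{t\le1}\sqrt t\int_0^t\e^{-L(t-s)}(t-s)^{H-1}s^{-1/2}\D s\\
&\le CL^{-1/2}N(F)^2\sup_{t\le1}t^{H-1/2}.
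\end{align*}
So $\cT$ is a contraction for large $L$, which gives the first claim. The second holds because $\cT^mP(t,x)$ is the $m$-fold iterated Wiener integral of a deterministic kernel.
\end{proof}

The series $\sum_m\cT^mP$ is the chaos series by which the solution is given in \cite[Section 3]{R}, so the two notions of solution agree.

\section{The convergence of the partition function}

\subsection{The main theorem.} At lattice points put $z_n(k/n,x/\sqrt n)=\frac{\sqrt n}2Z(k,x)$, which is the left side of \eqref{main}. The triangles with vertices $(k,x-1),(k,x+1),(k\pm1,x)$ in $\LL$ tile the half plane. We extend $z_n$ to $[0,1]\times\RR$ by making it affine on each rescaled triangle. Let $\mathcal C_\epsilon$ be the space of continuous functions on $[\epsilon,1]\times\RR$ that vanish at infinity, with the supremum norm. Time zero is excluded, as in \cite[Theorem 5.1]{R}, because the initial datum is a Dirac mass.

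\begin{thm}\label{thm}
Let $\omega$ be the environment \eqref{env} and let $\beta>0$. For every $\epsilon\in(0,1)$, the process $z_n$ converges in law in $\mathcal C_\epsilon$ to a continuous version of the solution $u$ of \eqref{SHE}.
\end{thm}

We need two consequences of Lemma \ref{key}, which are proved in Section 5.

\begin{lemma}\label{moments}
For $q\ge2$ and $(k,x)\in\LL$ with $1\le k\le n$, both $\|Z(k,x)\|_q^2$ and $\|\bar Z(k,x)\|_q^2$ are at most $Ck^{-1/2}p(k,x)$.
\end{lemma}

\begin{lemma}\label{tight}
Let $\theta=(1-H)/2$ and $\epsilon\in(0,1)$. The sequence $(z_n)$ is tight in $\mathcal C_\epsilon$, and $\|z_n(a)-z_n(b)\|_2\le C_\epsilon|a-b|^\theta$ for $a,b\in[\epsilon,1]\times\RR$ with $|a-b|\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\mathcal R$ be the countable set of rectangles with rational corners. By Lemma \ref{tight} and Proposition \ref{clt}, every subsequence has a further subsequence along which
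$$
\big(z_n,(W_n(A))_{A\in\mathcal R}\big)\Longrightarrow\big(z,(W(A))_{A\in\mathcal R}\big)
$$
in $\mathcal C_\epsilon\times\RR^{\mathcal R}$ for all $\epsilon$. Here $z$ is continuous on $(0,1]\times\RR$, and $W$ extends by $L^2$ continuity to a fractional noise. By Proposition \ref{unique}, it suffices to show that $z$ is a solution driven by $W$.

\emph{Step 1: the filtration.} Let $\mathcal F_s$ be generated by the null sets, the $z(r,y)$ with $r<s$, and the $W(A)$ with $A\in\mathcal R$, $A\subset(0,s]\times\RR$. Any finitely many of the corresponding variables $z_n(r,y)$, $W_n(A)$ depend, for large $n$, only on rows $i\le ns$. The $W_n(B)$ with $B\subset(s,1]\times\RR$ depend only on rows $i>ns$. Independence is preserved by weak limits, so $W$ is a fractional noise for $(\mathcal F_s)$. The field $z$ is continuous and adapted, hence predictable. By Fatou's lemma it inherits \eqref{class} from Lemma \ref{moments}, and the increment bound from Lemma \ref{tight}.

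Now fix $(t,x)\in(0,1]\times\RR$. Choose lattice points $b_n=(k/n,x_n/\sqrt n)\to(t,x)$, where $k=k(n)$. Equation \eqref{duhamel} reads
\begin{equation}\label{scaled}
z_n(b_n)=\frac{\sqrt n}2p(k,x_n)+\sigma\int G_n\,\D W_n,
\end{equation}
where $G_n(i/n,y/\sqrt n)=\frac{\sqrt n}2p(k-i,x_n-y)\cdot\frac{\sqrt n}2\bar Z(i,y)$. We must show that $z(t,x)=P(t,x)+\sigma\int G\,\D W$, where $G(s,y)=P(t-s,x-y)z(s,y)\one_{\{s<t\}}$. Let $D\in\mathcal R$ have its closure in $(0,t)\times\RR$.

\emph{Step 2: outside $D$.} Let $\mu$ be the finite measure on $(0,t)\times\RR$ with density
$$
(t-s)^{H-1}s^{-1/2}P(t-s,x-y)P(s,y).
$$
Let $\mu_n$ give the lattice point $(i/n,y/\sqrt n)$, $1\le i\le k$, the mass
$$
\frac1{2\sqrt n}\Big(\frac{k-i+1}n\Big)^{H-1}\Big(\frac in\Big)^{-1/2}p(k-i,x_n-y)\,p(i,y).
$$
The local limit theorem gives $\mu_n(D)\to\mu(D)$. The total masses converge too, since by Chapman--Kolmogorov they are the two sides of
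$$
\frac{\sqrt n}2p(k,x_n)\,\frac1n\sum_{i=1}^k\Big(\frac{k-i+1}n\Big)^{H-1}\Big(\frac in\Big)^{-1/2}\longrightarrow P(t,x)\int_0^t\frac{(t-s)^{H-1}}{\sqrt s}\,\D s .
$$
Hence $\mu_n(D^c)\to\mu(D^c)$. Lemmas \ref{key} and \ref{moments} in the discrete case, and \eqref{ckey} and \eqref{class} in the continuous case, give
\begin{equation}\label{outside}
\Big\|\int_{D^c}G_n\,\D W_n\Big\|_2^2\le C\mu_n(D^c),\qquad\Big\|\int_{D^c}G\,\D W\Big\|_2^2\le C\mu(D^c),
\end{equation}
with $C$ independent of $D$.

\emph{Step 3: inside $D$.} For small $h>0$, cut $D$ into finitely many rectangles $A_j\in\mathcal R$ of diameter at most $h$. Write $A_j=(s_j,s_j']\times(y_j,y_j']$, and consider the continuous functional
$$
\Phi(z,W)=\sum_jP(t-s_j,x-y_j)\,z(s_j-h,y_j)\,W(A_j).
$$
For $n>1/h$, the variable $z_n(s_j-h,y_j)$ depends only on rows $i\le ns_j$. So $\Phi(z_n,W_n)$ is the $W_n$-integral of a predictable step function. We compare this function with $G_n$.

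On $D$, the first factor of $G_n$ converges uniformly to the Lipschitz function $P(t-\cdot,x-\cdot)$. The second factor is bounded in $L^2$ and is the average of $z_n$ at two neighboring lattice points. By Lemma \ref{tight}, the step function is therefore within $C_Dh^\theta+o(1)$ of $G_n$ in $L^2$, uniformly over the lattice points of $D$. In the same way, the integrand of $\Phi(z,W)$ is within $C_Dh^\theta$ of $G$ on $D$. Thus \eqref{box} and \eqref{ckey} give
\begin{equation}\label{inside}
\begin{aligned}
\Big\|\int_DG_n\,\D W_n-\Phi(z_n,W_n)\Big\|_2&\le C_Dh^\theta+o(1),\\
\Big\|\int_DG\,\D W-\Phi(z,W)\Big\|_2&\le C_Dh^\theta .
\end{aligned}
\end{equation}

\emph{Step 4: the limit.} By \eqref{scaled} and the discrete halves of \eqref{outside} and \eqref{inside},
$$
\limsup_n\Big\|z_n(b_n)-\frac{\sqrt n}2p(k,x_n)-\sigma\Phi(z_n,W_n)\Big\|_2\le C\mu(D^c)^{1/2}+C_Dh^\theta .
$$
The variable inside the norm converges in law to $z(t,x)-P(t,x)-\sigma\Phi(z,W)$, which obeys the same bound by Fatou's lemma. The continuous halves of \eqref{outside} and \eqref{inside} now give
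$$
\Big\|z(t,x)-P(t,x)-\sigma\int G\,\D W\Big\|_2\le C\mu(D^c)^{1/2}+C_Dh^\theta .
$$
Let $h\to0$, and then let $D$ increase to $(0,t)\times\RR$. This shows that $z=P+\cT z$.
\end{proof}

\begin{remark}
The modified partition function of \cite{R} is obtained by replacing $\eta$ with $\beta_n\omega$. The proof applies to it too: take $d_j(i,y)=\beta_n\psi_{j-y}\xi_{i,j}$ in Lemma \ref{key} and $\Gamma_n=\beta^2n^{1-H}\gamma$ in Proposition \ref{clt}.
\end{remark}

\subsection{The $U$-statistics.} Theorem \ref{thm} does not use the limit theorem for $U$-statistics, \cite[Theorem 4.1]{R}. For completeness we show that it also has a short proof. Since the noise is white in time, one can delete the diagonals in the time variables alone.

Let $f$ be a function on $([0,1]\times\RR)^k$ with $\||f|\|_H<\infty$, the norm now having the kernel $\prod_{l\le k}K(v_l-v_l')$. Let $I_k(f)$ be its multiple Wiener--It\^o integral, and let $\bar f$ denote its averages over products of cells. Put
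$$
U_k^n(f)=(2/\kappa)^kn^{-(H+1)k/2}\sum\bar f(\mathbf i,\mathbf y)\prod_{l=1}^k\omega(i_l,y_l),
$$
where the sum is over $(i_l,y_l)\in\LL$ with distinct $i_1,\dots,i_k\in\{1,\dots,n\}$. For $\kappa=\sqrt2$ this is the normalized statistic of \cite{R}.

\begin{prop}
$U_k^n(f)\Rightarrow I_k(f)$, jointly for finitely many pairs $(k,f)$. Only two moments of $\xi$ are needed.
\end{prop}

\begin{proof}
Let $\phi$ be a linear combination of indicators of rectangles. Then $U_1^n(\phi)$ is a weighted sum of the $\xi_{i,j}$. Its variance tends to $\|\phi\|_H^2$ by \eqref{dom}, and its weights are uniformly $O(n^{1/4-(H+1)/2})$ by Cauchy--Schwarz. Lindeberg's theorem gives $U_1^n(\one_A)\Rightarrow W(A)$, jointly in $A$.

Next let $f=\one_{A_1\times\dots\times A_k}$, where the time intervals of the $A_l$ have disjoint closures. Then $I_k(f)=\prod_lW(A_l)$, and $U_k^n(f)=\prod_lU_1^n(\one_{A_l})$ for large $n$. So the claim holds on the span of such functions.

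This span is dense for the norm $\||f|\|_H$. Indeed, truncation reduces the matter to bounded functions supported in a fixed box. There the norm is dominated by the $L^2$ norm, because $K$ is locally integrable, and the span is dense in $L^2$.

Finally, independence of the rows, the bound in \eqref{dom} and Jensen's inequality for the time averages give $\|U_k^n(f)\|_2\le C_k\||f|\|_H$. The same bound holds for $I_k(f)$, so the claim extends to all $f$.
\end{proof}

\section{Moment bounds and tightness}

Both proofs use the following bound, obtained by splitting the sum at $k/2$:
\begin{equation}\label{beta}
\sum_{i=1}^ki^{-1/2}(k-i+1)^{-a}\le C_ak^{1/2-a},\qquad 0<a<1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{moments}]
We repeat the computation of Proposition \ref{unique}. Given $L>0$, let $M$ be the smallest number such that
$$
\|Z(k,x)\|_q^2\le M\e^{Lk/n}(k+1)^{-1/2}p(k,x)\qquad\text{for all }(k,x)\in\LL,\ k\le n .
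$$
It is finite, because $Z(k,x)\in L^q$ and $Z$ vanishes where $p$ does. By convexity,
$$
\|\bar Z(i,y)\|_q^2\le M\e^{L(i-1)/n}i^{-1/2}p(i,y).
$$
Apply Lemma \ref{key} to \eqref{duhamel}, with $g(i,y)=p(k-i,x-y)$. By \eqref{walk} and Chapman--Kolmogorov,
$$
\|Z(k,x)\|_q^2\le p(k,x)\Big[\frac2{\sqrt{k+1}}+CMn^{-H}\sum_{i=1}^k(k-i+1)^{H-1}i^{-1/2}\e^{L(i-1)/n}\Big].
$$
Now use $\e^{L(i-1)/n}\le\e^{Lk/n}\,(L(k-i+1)/n)^{-1/2}$, and \eqref{beta} with $a=\frac32-H$. We get
$$
M\le2+CL^{-1/2}M\max_{k\le n}(k/n)^{H-1/2}=2+CL^{-1/2}M .
$$
For $L$ large, independently of $n$, this forces $M\le4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tight}]
Fix $q>2/\theta$; in particular $q>8$. Constants may now depend on $\epsilon$. Let $(k,x),(k',x')\in\LL$ with $\epsilon n/2\le k\le k'\le n$. Put
$$
r=|x-x'|+\sqrt{k'-k},\qquad \Sigma=p(k,x)+p(k',x'),
$$
and $g(i,y)=p(k'-i,x'-y)-p(k-i,x-y)$. By \eqref{duhamel},
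$$
Z(k',x')-Z(k,x)=g(0,0)+\sum_{i=1}^{k'}\sum_yg(i,y)\bar Z(i,y)\eta(i,y).
$$
By \eqref{walk}, $g_i^*\le r/(k-i+1)$ for $i\le k$. For $k<i\le k'$ we have $k'-i+1\le r^2$, so $g_i^*\le(k'-i+1)^{-1/2}\le r/(k'-i+1)$. Also by \eqref{walk},
$$
g(0,0)^2\le|g(0,0)|\,\Sigma\le Cn^{-1/2}\min\{1,r/\sqrt n\}\,\Sigma .
$$
Lemma \ref{moments} and Chapman--Kolmogorov give $\sum_y|g(i,y)|\,\|\bar Z(i,y)\|_q^2\le Ci^{-1/2}\Sigma$. So Lemma \ref{key} and \eqref{beta}, with $a=2-2H\in(0,1)$, yield
\begin{equation}\label{incr}
\begin{aligned}
\|Z(k',x')-Z(k,x)\|_q^2&\le2g(0,0)^2+Cn^{-H}r^{2-2H}n^{2H-3/2}\,\Sigma\\
&\le Cn^{-1/2}(r/\sqrt n)^{2-2H}\,\Sigma .
\end{aligned}
\end{equation}

For $m\in\ZZ$ let $B_m=[\epsilon,1]\times[m,m+1]$ and $w_m=(1+|m|)^{-1/2}$. Let $\rho(a,b)$ be the distance of $a$ and $b$ in space plus the square root of their distance in time. By \eqref{walk}, $\sqrt n\,p\le Cw_m^2$ at the vertices of the triangles that meet $B_m$. For such vertices, Lemma \ref{moments} and \eqref{incr} give
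\begin{equation}\label{holder}
\|z_n(a)\|_q\le Cw_m,\qquad\|z_n(a)-z_n(b)\|_q\le Cw_m\,\rho(a,b)^{1-H}.
\end{equation}

These bounds extend to all $a,b\in B_m$. The first extends by convexity. For the second, write $\rho=\rho(a,b)$ and suppose first that $a,b$ lie in one triangle. Then $\sqrt n\rho\le3$, and $z_n(a)-z_n(b)$ is a combination of two edge increments with coefficients $O(\sqrt n\rho)$. Its norm is thus at most $Cw_m\sqrt n\rho\,n^{-(1-H)/2}\le Cw_m\rho^{1-H}$. In general, if $\rho\le n^{-1/2}$, the segment from $a$ to $b$ meets a bounded number of triangles and we add their contributions. If $\rho>n^{-1/2}$, we go from $a$ to $b$ through a vertex of the triangle containing $a$ and a vertex of the triangle containing $b$.

We use Kolmogorov's criterion \cite[Section 1.4]{K} in the following form. Let $X$ be a continuous field on a compact box in $\RR^2$, with $\|X(a)\|_q\le w$ and $\|X(a)-X(b)\|_q\le w|a-b|^\theta$. If $0<\theta'<\theta-2/q$, then the $C^{\theta'}$ norm of $X$ (supremum plus H\"older seminorm) has $L^q$ norm at most $Cw$. The boxes $B_m$ are translates of each other, and $\rho(a,b)^{1-H}\le C|a-b|^\theta$ on them. Hence
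$$
\EE\sum_{m\in\ZZ}(1+|m|)\,\|z_n\|_{C^{\theta'}(B_m)}^q\le C\sum_{m\in\ZZ}(1+|m|)^{1-q/2}<\infty,
$$
uniformly in $n$. By the Arzel\`a--Ascoli theorem, a set of functions on which the sum on the left is bounded is relatively compact in $\mathcal C_\epsilon$. Markov's inequality now gives tightness. The increment bound of the lemma follows from \eqref{holder}, applied in at most two adjacent boxes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKQ} T. Alberts, K. Khanin and J. Quastel. The intermediate disorder regime for directed polymers in dimension $1+1$. \emph{Ann. Probab.} 42 (2014), 1212--1256.

\bibitem{BG} L. Bertini and G. Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem{B} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{CR} J. Cao and G. Rang. Scaling limit of 1+1 dimensional directed polymer with power-law tail and spatial correlated noise. arXiv:2607.09246 (2026).

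\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras. Polynomial chaos and scaling limits of disordered systems. \emph{J. Eur. Math. Soc.} 19 (2017), 1--65.

\bibitem{CG} Y. Chen and F. Gao. Scaling limits of directed polymers in spatial-correlated environment. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{Da} R. C. Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} 4 (1999), no. 6.

\bibitem{FJL} M. Foondun, M. Joseph and S.-T. Li. An approximation result for a class of stochastic heat equations with colored noise. \emph{Ann. Appl. Probab.} 28 (2018); arXiv:1611.06829.

\bibitem{FK} M. Foondun and D. Khoshnevisan. Intermittence and nonlinear parabolic stochastic partial differential equations. \emph{Electron. J. Probab.} 14 (2009), 548--568.

\bibitem{HH} H.-C. Ho and T. Hsing. Limit theorems for functionals of moving averages. \emph{Ann. Probab.} 25 (1997), 1636--1669.

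\bibitem{J} M. Joseph. An invariance principle for the stochastic heat equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018); arXiv:1706.05564.

\bibitem{K} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{KP} T. G. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{P1} S. Parekh. The KPZ limit of ASEP with boundary. \emph{Comm. Math. Phys.} 365 (2019), 569--649.

\bibitem{P2} S. Parekh. Intermediate disorder for directed polymers with space-time correlations. arXiv:2503.17888 (2025).

\bibitem{R} G. Rang. From directed polymers in spatial-correlated environment to stochastic heat equations driven by fractional noise in $1+1$ dimensions. \emph{Stochastic Process. Appl.} 130 (2020), 3408--3444; arXiv:1707.07437.

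\bibitem{W} J. B. Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\bibitem{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.

\end{thebibliography}
\end{document}
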